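# A short proof of Lee's classification of irreducible involutions of del Pezzo manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. E. B. Lee proved that the irreducible order two mapping classes of $\mathbb{CP}^2\#n\overline{\mathbb{CP}^2}$, $1\le n\le 8$, are those of the de Jonquières, Geiser and Bertini involutions and of their composites with complex conjugation. We give an elementary proof. It takes an invariant homology class of least nonnegative square and identifies it by one chain of inequalities. No Coxeter theory, root systems or tables of conjugacy classes are used.

## 1. Introduction

The *del Pezzo manifolds* are $M_n=\mathbb{CP}^2\#n\overline{\mathbb{CP}^2}$ for $0\le n\le 8$ and $M_*=\mathbb{CP}^1\times\mathbb{CP}^1$. For such a manifold $M$, the group $\operatorname{Mod}(M)=\pi_0\operatorname{Homeo}^+(M)$ is the isometry group of $H_2(M)=H_2(M;\mathbb Z)$, by Freedman and Quinn [F, Q]. See [LLR, §2.1] for the full history of that result.

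A class $g\in\operatorname{Mod}(M)$ is *reducible* if it preserves both summands of some orthogonal splitting
$$H_2(M)\cong H_2(N)\oplus\langle-1\rangle^{k},$$
with $N$ a del Pezzo manifold and $k>0$. Otherwise it is *irreducible*. It is *realized* by an involution $f$ of a surface $X$ if $g=[\varphi^{-1}f\varphi]$ for some diffeomorphism $\varphi:M\to X$.

**Theorem A** (Lee [L, Theorem 1.2]). *All elements of $\operatorname{Mod}(M_0)$ and $\operatorname{Mod}(M_*)$ are irreducible. For $1\le n\le 8$, an element $g\in\operatorname{Mod}(M_n)$ of order two is irreducible if and only if it is realized on some $X=\operatorname{Bl}_P\mathbb{CP}^2$, $|P|=n$, by one of the following:*

1. *the automorphism $f$ induced by a de Jonquières involution of degree $d>2$, a Geiser involution or a Bertini involution whose set of base points is $P$;*
2. *an antiholomorphic involution $f\circ\tau$, where $f$ is as in (1), $P\subset\mathbb{RP}^2$, and $\tau$ is induced by complex conjugation.*

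The classical involutions are recalled in §4. The condition $P\subset\mathbb{RP}^2$ is implicit in Lee's statement and explicit in her proof. The remark in §5 shows that it is needed.

### Previous proofs

Lee [L] treats $\mathrm O^+(1,n)(\mathbb Z)$ as a hyperbolic Coxeter group. Using Wall's generators, Vinberg's fundamental polyhedron and stabilizers in the Tits cone, she conjugates an irreducible involution into a finite Weyl group. She then examines the involution classes for each $n$, using Carter's classification [C].

The simplest approach I know of in the literature is due to Lee, Lewis and Raman [LLR, §2.4]. For $3\le n\le8$ they show that an irreducible element of finite order in $\mathrm O^+(1,n)(\mathbb Z)$ has, up to conjugacy, one of two fixed lattices. They note that this removes much of the casework in [L]. Their result covers all finite orders. Its proof still rests on the Coxeter structure, Vinberg's polyhedron, the Tits cone and Lee's analysis of the maximal parabolic subgroups.

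The analogous classification of holomorphic involutions was proved by Bayle and Beauville [BB] using Mori theory. It starts from an invariant complex structure, which is not given here.

### What is new

The contribution is a direct proof of the classification behind Theorem A (Theorem B below). After a choice of sign, irreducibility says that $e+ge$ is a nonzero fixed vector of nonnegative square whenever $e^2=-1$. Let $v$ be a nonzero fixed vector of *least* nonnegative square. Comparing $v$ with $e+ge$ gives
$$v^2\le 2\,|v\cdot e|\qquad\text{whenever }e^2=-1.$$
This inequality determines $v$, and then $g$. It replaces all the Coxeter theory in [L] and [LLR], as well as the enumeration of conjugacy classes.

The converse is a parity check, which avoids the fixed-set theorems of Edmonds used in [L]. One real formula supplies the de Jonquières models.

The supporting ideas are known. Lemma 1 and the use of $e+ge$ are lattice analogues of [BB, Lemmas 1.1 and 1.2]. Lemma 2 is the classical Cremona reduction going back to M. Noether. Versions of Lemmas 1 and 3, and of the parity adjustment in Case 1 of §3, occur in [L]. All are proved here.

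### Results quoted

Besides the identification of $\operatorname{Mod}(M)$ and the classical description of the Geiser and Bertini involutions, we use two standard facts. Both are also used in [L], and neither concerns involutions.

* **(S)** A unimodular lattice of signature $(1,k)$, $0\le k\le7$, is isometric to $H_2(M_k)$ or $H_2(M_*)$ [S, Chapter V].
* **(W)** For $2\le n\le 8$, every isometry of $H_2(M_n)$ is induced by a diffeomorphism [W, Theorem 2].

Fact (W) is used only at the end, to turn a change of basis into a diffeomorphism.

## 2. Three lemmas

Let $L=H_2(M_n)$ with $1\le n\le8$, and let $g$ be an isometry of $L$ with $g^2=1$. A *standard basis* is any basis $H,E_1,\dots,E_n$ with Gram matrix $\operatorname{diag}(1,-1,\dots,-1)$. Given one, put
$$F=H-E_1,\qquad K=-3H+E_1+\dots+E_n .$$
Then $F^2=0$, $F\cdot E_1=1$, $K^2=9-n$, and $x\cdot K\equiv x^2 \pmod 2$ for all $x\in L$. The lattice $F^\perp$ has basis $F,E_2,\dots,E_n$, so
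$$u^2=-\sum_{i\ge2}(u\cdot E_i)^2\qquad(u\in F^\perp).\tag{1}$$
If $v^2>0$, then $v^\perp$ is negative definite. Hence, for every $w$,
$$v^2\,w^2\le(v\cdot w)^2,\quad\text{with equality only if }w\in\mathbb Rv.\tag{2}$$

**Lemma 1.** *The isometry $g$ is reducible if and only if some $e\in L$ with $e^2=-1$ satisfies $ge=\pm e$ or $e\cdot ge=0$.*

*Proof.* An isometry of $\langle-1\rangle^k$ is a signed permutation, so a reducible $g$ has such an $e$. Conversely, given $e$, the span of $e$ and $ge$ is invariant and isometric to $\langle-1\rangle$ or $\langle-1\rangle^2$. Being unimodular, it splits off. Its orthogonal complement is invariant, and by (S) it is the lattice of a del Pezzo manifold. ∎

**Lemma 2.** *Let $n\ge2$, and let $v\in L$ be nonzero with $v^2\ge0$. In some standard basis,*
$$v=aH-\sum b_iE_i,\qquad b_1\ge\dots\ge b_n\ge0,\qquad a\ge b_1+b_2+b_3,$$
*where we set $b_i=0$ for $i>n$. In this basis,*
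$$b_1b_2\le 2b_1b_2-b_8^2\le v^2.\tag{3}$$

*Proof.* Choose a standard basis minimizing $|v\cdot H|$. After changing signs and reordering, $a>0$ and $b_1\ge\dots\ge b_n\ge0$. Put $s=b_1+b_2+b_3$. Since $\sum b_i^2\le a^2$, we have $s\le\sqrt3\,a<2a$.

Reflect the basis in $H-E_1-E_2-E_3$ if $n\ge3$, and in $H-E_1-E_2$ if $n=2$. These vectors have squares $-2$ and $-1$, so the result is a standard basis of $L$. Its first vector $H'$ has $v\cdot H'=2a-s$ or $3a-2s$, respectively. In both cases $v\cdot H'>-a$. Minimality therefore gives $v\cdot H'\ge a$, that is, $a\ge s$.

It follows that
$$v^2\ge s^2-\sum b_i^2=2b_1b_2-b_8^2+\bigl(2b_1b_3+2b_2b_3-b_4^2-b_5^2-b_6^2-b_7^2\bigr).$$
The bracket is nonnegative and $b_8^2\le b_1b_2$, which proves (3). ∎

**Lemma 3.** *Suppose that, in a standard basis,*
$$gF=F,\qquad gE_i=F-E_i\quad(2\le i\le n).\tag{4}$$
*Then $n=2m+1$ for an integer $m$, and*
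$$gE_1=E_1+mF-\sum_{i\ge2}E_i,\qquad gH=(m+1)H-mE_1-\sum_{i\ge2}E_i .$$
*In particular, (4) determines $g$.*

*Proof.* The vector $gE_1-E_1$ lies in $F^\perp$. For $i\ge2$, its product with $E_i$ is $E_1\cdot gE_i=1$. So $gE_1$ has the stated form for some integer $m$, and $(gE_1)^2=-1$ gives $2m=n-1$. Finally, $gH=F+gE_1$. ∎

## 3. The classification

**Theorem B.** *The isometry $g$ is irreducible if and only if $g$ or $-g$ has one of the following forms in some standard basis.*

* **(J)** *$n\in\{5,7\}$, and the isometry is given by (4).*
* **(GB)** *$n\in\{7,8\}$, and the isometry fixes $K$ and is $-1$ on $K^\perp$.*

Replacing $g$ by $-g$ does not affect reducibility. We use this in both directions.

### Proof of "only if"

Let $g$ be irreducible. Then $n\ge2$, because for $n=1$ the only vectors of square $-1$ are $\pm E_1$.

The two real eigenspaces of $g$ are orthogonal and the signature is $(1,n)$, so one of them is negative definite. Replacing $g$ by $-g$ if necessary, assume it is the $(-1)$-eigenspace.

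Let $e^2=-1$. By Lemma 1, $e-ge$ is a nonzero vector of that eigenspace. Thus $-2-2\,e\cdot ge<0$, so $e\cdot ge\ge0$. Lemma 1 also excludes $e\cdot ge=0$ and $ge=-e$. Hence the fixed vector $w(e):=e+ge$ satisfies
$$w(e)\ne0,\qquad w(e)^2=2(e\cdot ge-1)\ge0.\tag{5}$$

In particular, $L$ contains nonzero fixed vectors of nonnegative square. **Choose one, $v$, with $v^2$ least.** We may take $v$ primitive. Write it as in Lemma 2.

**Case 1: $v^2=0$.** By (3), $b_2=0$, so $v=F$. For $i\ge2$, the vector $w(E_i)$ lies in $F^\perp$ and has nonnegative square. By (1), $w(E_i)=k_iF$ for an integer $k_i$.

For every integer $t$ we have $(E_i+tF)^2=-1$, so (5) gives
$$0\ne w(E_i+tF)=(k_i+2t)F .$$
Hence $k_i$ is odd, and there are two consecutive integers $t_i$ for which $\varepsilon_i:=k_i+2t_i$ is $\pm1$. Choose among them so that $\sum_{i\ge2}t_i^2$ is even, say equal to $2c$. Put
$$E_i'=\varepsilon_i(E_i+t_iF)\quad(i\ge2),\qquad E_1'=E_1+\sum_{i\ge2}t_iE_i+cF,\qquad H'=E_1'+F .$$
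These vectors have Gram matrix $\operatorname{diag}(1,-1,\dots,-1)$, so they form a standard basis. Moreover $H'-E_1'=F$, and $w(E_i')=F$ for $i\ge2$. Thus (4) holds in the new basis.

By Lemma 3, $n=2m+1$ and $E_1'\cdot gE_1'=m-1$. Now (5) gives $m\ge2$, so $g$ has form (J).

**Case 2: $v^2>0$.** Let $e^2=-1$. By minimality $v^2\le w(e)^2$, and $v\cdot w(e)=2\,v\cdot e$. So (2) gives
$$(v^2)^2\le v^2\,w(e)^2\le 4(v\cdot e)^2.\tag{6}$$
Taking $e=E_n$ yields $0<v^2\le2b_n$. Together with (3), this gives
$$b_1b_2\le 2b_1b_2-b_8^2\le v^2\le 2b_n\le 2b_2 .$$
Hence $b_1\le2$.

If $b_1=2$, equality holds throughout. Then $b_8^2=b_1b_2$, which forces $b_1=\dots=b_8=2$, $v^2=4$ and $a=6$. This contradicts primitivity.

So $b_1=\dots=b_n=1$ and $a^2-n=v^2\in\{1,2\}$. Since $a\ge b_1+b_2+b_3$, the pair $(a,n)$ is $(2,2)$, $(3,7)$ or $(3,8)$. In the first case $v$ is orthogonal to $e=H-E_1-E_2$, contradicting (6). Therefore $v=-K$ and $n\in\{7,8\}$.

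It remains to find $g$. Let $w=w(E_i)$, where $1\le i\le n$. Then $v\cdot w=2$, the number $w^2$ is even, and $0<v^2w^2\le4$ by (6). If $v^2w^2<4$, then $v^2=1$ and $w^2=2$. In that case $w-v$ is a fixed vector of square $-1$, contrary to Lemma 1. So equality holds in (2), and $w\in\mathbb Rv$.

Since $v,E_1,\dots,E_n$ span $L\otimes\mathbb R$, the image of $1+g$ on this space is $\mathbb RK$. Thus $g$ has form (GB). ∎

### Proof of "if"

Let $e^2=-1$, so that $e\cdot K$ is odd. We exclude the alternatives of Lemma 1.

In form (GB), $e+ge=2(e\cdot K)K/K^2$ has positive square. The alternatives $ge=e$, $ge=-e$ and $e\cdot ge=0$ would give it square $-4$, $0$ and $-2$.

In form (J), Lemma 3 gives $K=x+gx$ with $x=(m-3)E_2-E_1$. If $ge=\pm e$, then $e\cdot K=e\cdot x\pm e\cdot x$ is even, a contradiction. If $e\cdot ge=0$, then $u=e-ge\in F^\perp$ has square $-2$, and
$$u\cdot E_i=2\,e\cdot E_i-e\cdot F\qquad(i\ge2).$$
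By (1), the number $2$ is then a sum of $n-1\ge4$ squares of integers of the same parity. This is impossible. ∎

## 4. The classical involutions

For $X=\operatorname{Bl}_P\mathbb{CP}^2$, the classes of a line and of the exceptional curves form a standard basis of $H_2(X)=\operatorname{Pic}(X)$. We call it the *geometric basis*. In it, $K$ is the canonical class.

If $P\subset\mathbb{RP}^2$, then $\tau$ preserves each exceptional curve and a general line defined over $\mathbb R$, and reverses their orientations. So $\tau_*=-1$.

**Proposition 4.** *Let $n\le8$.*

*(a) Each automorphism $f$ in Theorem A(1) acts by (J) or (GB) in the geometric basis, suitably ordered.*

*(b) Each of the four forms in Theorem B arises from such an $f$ with $P\subset\mathbb{RP}^2$ and $f\tau=\tau f$.*

*Proof.* **Geiser and Bertini involutions.** Let $P$ consist of $7$, respectively $8$, points in general position. The system $|-K|$, respectively $|-2K|$, makes $X$ a double cover of the plane, respectively of a quadric cone. The Geiser, respectively Bertini, involution is the deck transformation $f$.

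The quotient has Picard number one, so the fixed lattice of $f_*$ has rank one [BB, (1.3)]. It contains $K$, so $f_*$ has form (GB). Since $H\cdot f_*E_i=6/K^2>0$ for all $i$, the base points of the plane involution are exactly the points of $P$.

General position is a nonempty Zariski open condition, so we may choose $P\subset\mathbb{RP}^2$. The cover is then defined over $\mathbb R$. Hence $\tau f\tau$ is a nontrivial deck transformation, and so equals $f$.

**De Jonquières involutions: the action.** A de Jonquières involution is a birational involution of the plane that preserves each general line through some point $p_1$. Suppose it has degree $d>2$ and base point set $P$, and induces an automorphism $f$ of $X$.

The class of the strict transform of a general line through $p_1$ is fixed by $f_*$. This class is not $H$, since $H\cdot f_*H=d>1$. So $p_1\in P$, and the class is $F=H-E_1$. The map $f$ preserves each fibre of the projection $X\to\mathbb{CP}^1$ from $p_1$.

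For $i\ge2$, the curve $f(E_i)$ lies in the same fibre as $E_i$. It is not contracted in $\mathbb{CP}^2$, because $p_i$ is a base point. So it is the strict transform of the line $p_1p_i$. Its square is $-1$, so its class is $F-E_i$. Thus (4) holds. Lemma 3 gives $n=2d-1$, so $f_*$ has form (J).

**De Jonquières involutions: real examples.** For $m\in\{2,3\}$, put
$$U=\prod_{j=1}^m(x-2j),\qquad V=\prod_{j=1}^m(x-2j+1),\qquad A=V-U,\qquad B=V+U .$$
The leading terms of $A$ and $B$ are $mx^{m-1}$ and $2x^m$. Consider the map
$$(x,y)\longmapsto\Bigl(x,\ \frac{By-A}{Ay-B}\Bigr).\tag{7}$$
In the coordinate $Y=(y-1)/(y+1)$, it reads $Y\mapsto Y'=U/(VY)$. So it is a birational involution preserving the vertical lines, which meet at $p_1=[0:1:0]$. Let $P$ consist of $p_1$ and the $2m$ real points $(2j,1)$ and $(2j-1,-1)$, for $1\le j\le m$.

We check that (7) lifts to an automorphism $f$ of $X$. Over the affine $x$-line, $X$ is the blowup of $\mathbb C\times\mathbb{CP}^1$ at the points $\{U=0,\,Y=0\}$ and $\{V=0,\,Y=\infty\}$. Write $Y=Y_0/Y_1$. Since $UV$ has simple roots, this blowup is
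$$\{V(x)\,Y_0Y_0'=U(x)\,Y_1Y_1'\}\subset\mathbb C\times\mathbb{CP}^1\times\mathbb{CP}^1 .$$
On it, (7) is the exchange $Y\leftrightarrow Y'$, which is regular.

Near $x=\infty$, use the coordinates $\xi=1/x$ and $\eta=y/x\in\mathbb{CP}^1$. There (7) is a fractional linear map in $\eta$ with coefficients holomorphic in $\xi$. At $\xi=0$ it is the invertible map $\eta\mapsto2\eta/(m\eta-2)$. So $f$ is regular everywhere.

The exchange $Y\leftrightarrow Y'$ swaps the two components of the fibre over each root of $UV$. Hence $f_*$ satisfies (4) with $n=2m+1$. The formula for $f_*H$ in Lemma 3 shows that (7) has degree $m+1>2$ and base point set exactly $P$. Finally, $f$ commutes with $\tau$ because (7) has real coefficients. ∎

*Remark.* Narrower definitions of de Jonquières involutions give the same theorem, because the examples (7) satisfy them. In the coordinates $(x,Y)$, they are given by the formula that [L, §3.3.1] takes from Blanc. Their fixed curve $Ay^2-2By+A=0$ has degree $m+1$. It has an ordinary point of multiplicity $m-1$ at $p_1$, because the values $A(2j)=V(2j)$ alternate in sign and so $A$ has simple roots. It is smooth elsewhere, because $B^2-A^2=4UV$ has $2m$ simple roots. This is the definition in [BB, Example 2.4(c)].

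## 5. Proof of Theorem A

The lattices $H_2(M_0)$ and $H_2(M_*)$ have no vector of square $-1$, so all their isometries are irreducible. Now let $1\le n\le8$.

Suppose $g$ is realized by $f$ or $f\tau$ as in the theorem, through a diffeomorphism $\varphi$. By Proposition 4(a), $n\ge5$. The signature is therefore nonzero, so $\varphi$ preserves orientation. Since $\tau_*=-1$, one of $\pm g$ has form (J) or (GB) in the pullback of the geometric basis. By Theorem B, $g$ is irreducible.

Conversely, suppose $g$ is irreducible. By Theorem B, there are a sign $\varepsilon$ and a standard basis in which $\varepsilon g$ has form (J) or (GB). Take the corresponding pair $(X,f)$ from Proposition 4(b). Since $X$ is diffeomorphic to $M_n$, fact (W) gives a diffeomorphism $\varphi:M_n\to X$ carrying this basis to the geometric one. Then $\varepsilon g=\varphi_*^{-1}f_*\varphi_*$.

If $\varepsilon=1$, then $f$ realizes $g$. If $\varepsilon=-1$, then $f\tau$ realizes $g$; it is an antiholomorphic involution because $f$ and $\tau$ commute. ∎

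The forms (J) and (GB) fix $K$, which has positive square. So alternative (1) occurs exactly when $g$ preserves each half of the cone $\{x^2>0\}$. This is [L, Theorem 1.3].

*Remark.* In Theorem A(2), it is not enough for $P$ to be invariant under conjugation. Take a Geiser involution $f$ with $p_2=\bar p_1$, $p_4=\bar p_3$ and the other three points real. For $e=H-E_1-E_3$ we get $(f\tau)_*e=K+H-E_2-E_4$, which is orthogonal to $e$. So $[f\tau]$ is reducible by Lemma 1.
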